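\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\al}{{\alpha}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Milnor fiber cohomology via plane sections]
{An elementary approach to Milnor fiber cohomology via plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 32S55; Secondary 14H50, 30F30.}

\keywords{plane curve, Milnor fiber, Alexander polynomial, period matrix}

\begin{abstract}
Dimca and Sticlaru have shown that the roots of the Alexander polynomial of a reduced plane curve, and their multiplicities, can be read off from the closed Jacobian syzygies of low degree. In this note we prove their theorem using only Riemann's bilinear relations, basic function theory and the classical geometry of plane curves. The proof needs no mixed Hodge theory, no pole order filtration and no resolution of singularities.
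\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $f\in S=\C[x,y,z]$ be a square-free homogeneous polynomial of degree $d\geq 3$, and let $C:f=0$ be the curve it defines in $\PP^2$. The Milnor fiber of $C$ is the smooth affine surface $F:f=1$ in $\C^3$, and its monodromy $h:F\to F$ is the multiplication by $\zeta=\exp(2\pi i/d)$. The polynomial
$$\Delta_C(t)=\det\big(t\cdot Id-h^*\,|\,H^1(F,\C)\big)$$
is the Alexander polynomial of $C$. Its study grew out of Zariski's work on cyclic multiple planes, see \cite{E}, \cite{L}.

A. Dimca and G. Sticlaru have reduced the computation of $\Delta_C(t)$ to linear algebra. Their result involves the terms $E_2^{1,0}(f)_k$ of the pole order spectral sequence of $f$, whose definition is recalled in the next section. For $0<k<d$, such a term is the space of triples $(a,b,c)$ of forms of degree $k-2$ satisfying $af_x+bf_y+cf_z=0$ and $a_x+b_y+c_z=0$.

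\begin{thm}
\label{thmMain}
Let $0<k<d$ be an integer, set $k'=d-k$, and let $m(\lambda)$ be the multiplicity of $\lambda=\exp(-2\pi ik/d)$ as a root of $\Delta_C(t)$. Then
\begin{equation}
\label{eqMain}
m(\lambda)=\dim E_2^{1,0}(f)_k+\dim E_2^{1,0}(f)_{k'}.
\end{equation}
In particular, $m(\lambda)$ lies between the maximum and the sum of these two dimensions, and $\Delta_C(\lambda)=0$ exactly when at least one of them is non-zero.
\end{thm}

The last sentence is the main theorem of \cite{DSt1}, namely Theorem 1.2 there. The equality \eqref{eqMain} was obtained later by the same authors in \cite[Corollary 2.4]{DSt2}, by adding a restriction to one generic line. It has recently been applied to rational cuspidal curves in \cite{Zh}. The proofs in \cite{DSt1} and \cite{DSt2} are short deductions from four substantial results:
\begin{enumerate}
\item the identification of the limit of the spectral sequence with the graded pieces of the pole order filtration on $H^*(F,\C)$, see \cite{DS};
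\item the existence of a mixed Hodge structure on $H^1(F,\C)$, see \cite{De};
\item the inclusion of the Hodge filtration in the pole order filtration, see \cite{DD}, \cite{DS};
\item the purity of $H^1(F,\C)_{\ne 1}$, see \cite{DP}.
\end{enumerate}

The purpose of this note is to give a direct proof of Theorem \ref{thmMain} which uses none of them. It does not use algebraic de Rham theory, a Lefschetz theorem or Hodge theory on surfaces either. The idea is as follows. On a general plane section of $F$, a real cohomology class with no $h$-invariant part is the imaginary part of an abelian differential. The reciprocal of the squared norm of this differential is a positive superharmonic function of the plane, hence a constant. This bound forces all the differentials to come from a single polynomial $1$-form on $\C^3$, and the maximum principle shows that this form is closed on $F$.

Several ingredients have a history. The construction of $1$-forms on a surface from abelian differentials with constant periods on its plane sections goes back to Picard and Poincar\'e, see \cite[Chapter VII]{Za}. Proposition \ref{propA} is a special case of the theorem of the fixed part \cite{Gr}, \cite{De}, \cite{Sch}, which Griffiths and Schmid prove using the subharmonicity of the Hodge norm. On a non-compact base, their method needs estimates near the degenerate fibers. We avoid these by passing to the reciprocal, for which positivity is the only bound needed. The superharmonicity of such reciprocals is known in Teichm\"uller theory, see \cite{Mi}, \cite{KWZ}; here it follows from the Cauchy--Schwarz inequality. None of these results is assumed below.

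\section{Koszul complexes, polynomial $1$-forms, and the monodromy} \label{sec2}

Let $\Omega^j_k$ be the space of polynomial $j$-forms on $\C^3$ which are homogeneous of degree $k$, where the coordinates and their differentials have degree $1$. Thus $h^*=\zeta^k$ on $\Omega^j_k$. If $i_E$ is the contraction with the Euler vector field, then Cartan's formula gives
\begin{equation}
\label{eqCartan}
\dd\, i_E+i_E\,\dd=k\cdot Id \quad\text{on }\Omega^j_k.
\end{equation}
Let $K^*_f=(\Omega^*,\dd f\wedge)$ be the Koszul complex. By definition, $E_2^{1,0}(f)_k$ is the middle cohomology of the complex
$$H^1(K_f^*)_k\to H^2(K_f^*)_k\to H^3(K_f^*)_k,$$
whose arrows are induced by $\dd$. Assume $0<k<d$. Since $\dd f$ has degree $d$, there are no Koszul boundaries in degree $k$. Moreover $H^1(K_f^*)_k=0$, since $f_x,f_y,f_z$ have no common factor, and so a $1$-form killed by $\dd f\wedge$ is a polynomial multiple of $\dd f$. Hence
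$$E_2^{1,0}(f)_k=\{\omega\in\Omega^2_k \ : \ \dd\omega=0,\ \dd f\wedge\omega=0\}.$$
We work with primitives of these $2$-forms, as in \cite{DSt1}. Set
$$W_k=\{\al\in\Omega^1_k \ : \ i_E\al=0,\ \al|_F\text{ is closed}\}
\quad\text{and}\quad W=\bigoplus_{0<k<d}W_k.$$

\begin{lem}
\label{lemW}
For $0<k<d$, the map $\dd:W_k\to E_2^{1,0}(f)_k$ is an isomorphism.
\end{lem}

\begin{proof}
By \eqref{eqCartan}, $\dd$ maps the forms in $\Omega^1_k$ killed by $i_E$ isomorphically onto the closed forms in $\Omega^2_k$, with inverse $i_E/k$. The restriction of $\dd\al$ to $F$ is zero if and only if $\dd f\wedge\dd\al$ vanishes at all points of $F$. By homogeneity, this means that $\dd f\wedge\dd\al=0$.
\end{proof}

Let $N=\sum_{j=0}^{d-1}(h^j)^*$, acting on forms and on cohomology, and let $H^1(F,\R)_{\ne1}$ be the kernel of $N$ on $H^1(F,\R)$. Its complexification is the sum of the eigenspaces of $h^*$ with eigenvalue different from $1$. The following result is proved in Section \ref{sec4}.

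\begin{thm}
\label{thmIso}
The map $W\to H^1(F,\R)_{\ne1}$, $\al\mapsto[\im\al|_F]$, is an isomorphism of real vector spaces.
\end{thm}

\subsection{Proof of Theorem \ref{thmMain}}
The isomorphism in Theorem \ref{thmIso} commutes with $h^*$. One has $W\otimes_\R\C=W\oplus\overline W$, and $h^*$ acts by $\zeta^j$ on $W_j$ and by $\zeta^{-j}$ on $\overline{W_j}$. The eigenspace for $\lambda=\zeta^{-k}$ is therefore $\overline{W_k}\oplus W_{k'}$, and Lemma \ref{lemW} gives \eqref{eqMain}. \qed

\begin{rk}
Formula \eqref{eqMain} is symmetric in $k$ and $k'$, so it does not matter whether $h^*$ or its inverse is called the monodromy operator. The formula also holds for $d=2$, both sides being zero. Indeed, $\Omega^2_1=0$, and either $F$ is homotopy equivalent to a $2$-sphere, or $F=\C^*\times\C$ and $h$ is homotopic to the identity.
\end{rk}

\section{Plane sections and their periods} \label{sec3}

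This section fixes the notation and lists the classical facts we use. Those on curves can be found in \cite[Chapter 2]{GH}.

\subsection{Riemann's bilinear relations} \label{ssRiemann}
Let $X$ be a compact Riemann surface of genus $g$. Every class in $H^1(X,\R)$ is the class of $\im\phi$ for a unique holomorphic $1$-form $\phi$. Let $a_1,\dots,a_g,b_1,\dots,b_g$ be a symplectic basis of $H_1(X,\R)$. For each $w\in\C^g$ there is a unique holomorphic $1$-form $\phi$ with $a$-periods $w$. Its $b$-periods are $\tau w$, where the period matrix $\tau$ is symmetric and $Y=\im\tau$ is positive definite, and one has
$$\|\phi\|^2:=\frac i2\int_X\phi\wedge\overline\phi=w^{\top}Yw\quad\text{when } w\in\R^g.$$
The basis need not be integral, since the formula
$\int_X\phi\wedge\psi=\sum_j(\int_{a_j}\phi\int_{b_j}\psi-\int_{b_j}\phi\int_{a_j}\psi)$
for closed forms, from which these facts follow, is invariant under real symplectic changes of basis.

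\subsection{Plane sections} \label{ssSections}
By a {\it plane} we mean a $2$-dimensional linear subspace $L\subset\C^3$, and we set $F_L=F\cap L$. Let $B$ be the Zariski open set of planes $L$ such that the line $\PP(L)$ meets $C$ in $d$ distinct points. Since $C$ is reduced, all but finitely many of the planes through a given point of $F$ are in $B$. The bases $(p,q)$ of the planes in $B$ form a set $\widetilde B\subset\C^3\times\C^3$. It is the complement of a hypersurface, the zero set of the discriminant of the binary form $f(up+vq)$.

For such a basis we use $u,v$ as coordinates on $L$. Then $F_L$ is the affine part $s\neq 0$ of the smooth projective curve $X_L:f(up+vq)=s^d$. The holomorphic $1$-forms on $X_L$ are the restrictions of the polynomial forms
\begin{equation}
\label{eqHol}
P(u,v)\,(u\,\dd v-v\,\dd u),\qquad \deg P\leq d-3,
\end{equation}
and $P$ is determined by the restriction. This is the usual description by adjoint polynomials, because Euler's formula gives $u\,\dd v-v\,\dd u=(d/f_u)\,\dd v$ on $F_L$.

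\subsection{Moving paths} \label{ssMove}
On any relatively compact open subset of $F$, the map
$$\Phi_T(p)=f(Tp)^{-1/d}\,Tp\in F$$
is defined for $T\in GL_3(\C)$ close to the identity, using the root close to $1$. It is injective, holomorphic in $(T,p)$, commutes with $h$ and sends points of $F_L$ to points of $F_{TL}$. We use it to move paths and cycles from one section to the nearby ones. This preserves intersection numbers, as well as the periods of any class in $H^1(F,\R)$. The integral of a polynomial form along a moving path is holomorphic in $T$.

In particular, a symplectic basis for $X_L$, represented by cycles in $F_L$, gives one for all the nearby planes. The periods of the forms \eqref{eqHol} with $P$ a monomial are then holomorphic in $(p,q)$, and hence $\tau$ is holomorphic in $L$.

\subsection{Connected sections} \label{ssConn}
Let $B'\supset B$ be the open set of planes $L$ such that $\PP(L)$ has at least one simple intersection point with $C$. For $L\in B'$ the curve $F_L$ is connected, since a loop around such a point permutes cyclically the $d$ sheets of the covering $F_L\to\PP(L)\setminus C$.

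{\it If $C$ is not a union of concurrent lines, then all but finitely many planes are in $B'$.} Indeed, discard the lines contained in $C$, the bitangents, the inflectional tangents, the lines joining two singular points, and the lines through a singular point which are tangent to $C$, there or elsewhere. These are finitely many. Any other line has at most one multiple intersection point with $C$. The intersection number there is $2$ or the multiplicity of a singular point, and hence is less than $d$.

\section{From plane sections to the Milnor fiber} \label{sec4}

Fix a class $c\in H^1(F,\R)_{\ne1}$, and let $L\in B$. The monodromy extends to $X_L$ as $[u:v:s]\mapsto[\zeta u:\zeta v:s]$, and so it fixes each point of $X_L\setminus F_L$. If $\gamma$ is a small loop around such a point, then $d\int_\gamma c=\int_\gamma Nc=0$. Hence $c|_{F_L}$ extends uniquely to a class $c_L\in H^1(X_L,\R)$. Let $\phi_L$ be the holomorphic $1$-form on $X_L$ such that
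$$[\im\phi_L]=c_L.$$
It is the restriction of a unique polynomial form $\al_L$ on $L$ of type \eqref{eqHol}. Given a basis $(p,q)$ of $L$, we write $\al_L=P_{p,q}(u,v)(u\,\dd v-v\,\dd u)$.

\begin{prop}
\label{propA}
The norm $\|\phi_L\|$ is independent of $L\in B$, and the coefficients of $P_{p,q}$ are holomorphic functions on $\widetilde B$.
\end{prop}

\begin{proof}
The periods of $c_L$ are locally constant and $B$ is connected. So either all the $c_L$ vanish, and there is nothing to prove, or none does. In the second case, near a given $L_0\in B$, choose a symplectic basis whose first vector is Poincar\'e dual to $c_L$, that is $a_1\cdot\gamma=\int_\gamma c_L$ for all cycles $\gamma$. Then $c_L$ has $a$-periods $0$ and $b$-periods $e=(1,0,\dots,0)^\top$. By \ref{ssRiemann}, the form $\phi_L$ has the real $a$-periods
$$\xi=\xi(L)=Y(L)^{-1}e,\quad\text{and}\quad\|\phi_L\|^2=\xi^\top Y\xi=\xi_1.$$
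For $w\in\R^g$, the Cauchy--Schwarz inequality gives $w_1^2=(w^\top Y\xi)^2\leq(w^\top Yw)\,\xi_1$. Therefore
\begin{equation}
\label{eqMin}
r(L):=\frac1{\|\phi_L\|^2}=\min\{w^\top Y(L)\,w \ : \ w\in\R^g,\ w_1=1\},
\end{equation}
and the minimum is attained only at $w=r(L)\,\xi(L)$.

For fixed $w$, the function $w^\top Y(L)w$ is the imaginary part of a holomorphic function of $L$. Hence, on the part of a pencil of planes lying in $B$, the continuous function $r$ is locally a minimum of harmonic functions, and so it is superharmonic. A positive superharmonic function on $\PP^1$ minus a finite set is constant: being bounded below, it extends superharmonically to $\PP^1$, see \cite[Section 3.6]{Ra}, and the minimum principle applies. As any two planes lie in a pencil, $r$ is constant on $B$.

Now take $w=r\,\xi(L_0)$. The harmonic function $w^\top Y(L)w$ is at least $r$, with equality at $L_0$, so it equals $r$ near $L_0$. By the uniqueness of the minimizer in \eqref{eqMin}, we get $\xi(L)=\xi(L_0)$. Thus $\phi_L$ has constant $a$-periods. The $a$-periods of the forms \eqref{eqHol} with $P$ a monomial make up an invertible matrix which is holomorphic in $(p,q)$, and the second claim follows.
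\end{proof}

\begin{prop}
\label{propB}
There is a polynomial form $\al=\sum_{k=2}^{d-1}\al_k$, with $\al_k\in\Omega^1_k$ and $i_E\al_k=0$, such that $\al|_L=\al_L$ for all $L\in B$.
\end{prop}

\begin{proof}
Fix $k$. For a basis $(p,q)$ of $L\in B$, let $\al_{L,k}=Q(u,v)(u\,\dd v-v\,\dd u)$ be the component of degree $k$ of $\al_L$. Let
$$A(p,q)=Q(1,0)$$
be its value at the point $p$ on the vector $q$. By Proposition \ref{propA}, the function $A$ is holomorphic on $\widetilde B$.

On $X_L$, the components of $\al_L$ lie in distinct eigenspaces of the isometry $h^*$, so they are orthogonal and $\|\al_{L,k}\|\leq\|\phi_L\|$. The function $t=v/u$ has degree $d$ on $X_L$, and on $F_L$ one has $u^df(p+tq)=1$ and $\al_{L,k}=u^kQ(1,t)\,\dd t$. Let $\sigma$ be the Lebesgue measure on $\C$. The mean value inequality for $|Q(1,t)|^2$ on the unit disc gives
$$\|\phi_L\|^2\ \geq\ d\int_\C\frac{|Q(1,t)|^2}{|f(p+tq)|^{2k/d}}\,\dd\sigma(t)\ \geq\ \frac{\pi d\,|A(p,q)|^2}{\max_{|t|\leq1}|f(p+tq)|^{2k/d}}.$$
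The left hand side is constant, so $A$ is bounded on bounded subsets of $\widetilde B$. By Riemann's extension theorem, $A$ extends to an entire function on $\C^3\times\C^3$.

By its definition, $A(\mu p,\nu q)=\mu^{k-1}\nu A(p,q)$ for $\mu,\nu\in\C^*$. The Taylor expansion at the origin then shows that $A$ is a polynomial, homogeneous of degree $k-1$ in $p$ and {\it linear in} $q$. In other words, $A$ is a form $\al_k\in\Omega^1_k$. For $L\in B$ we have $\al_k|_L=\al_{L,k}$, since the bases are dense in $L\times L$. In particular $i_E\al_k$ vanishes on every $L\in B$, and hence identically.
\end{proof}

\begin{prop}
\label{propC}
Assume that $C$ is not a union of concurrent lines. Then $\al|_F$ is closed and $[\im\al|_F]=c$.
\end{prop}

\begin{proof}
Represent $c$ by a smooth closed real $1$-form $\theta$. Replacing $\theta$ by $\theta-N\theta/d$, we may assume that $N\theta=0$. Set $\eta=\im\al|_F-\theta$, so that $N\eta=0$. It suffices to show that $\eta$ is exact. Indeed, we then have $\dd\al=\dd\overline\al$ on $F$, and both sides vanish since they have types $(2,0)$ and $(0,2)$.

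By construction, $\eta$ has integral zero along every loop in $F_L$ when $L\in B$. Moving the loop as in \ref{ssMove} and passing to the limit, we get the same for $L\in B'$. For $L\in B'$ and $p\in F_L$ we can therefore define
$$G(p,L)=\frac1d\sum_{j=0}^{d-1}\int_{h^j(p)}^{p}\eta,$$
using arbitrary paths in the connected curve $F_L$. Moving these paths shows that $G$ is smooth in the pair $(p,L)$. For fixed $L$, its differential on $F_L$ is $\eta-N\eta/d=\eta$.

We claim that $G(p,L)$ does not depend on $L$. By continuity, we may assume that $p$ lies on none of the finitely many planes outside $B'$, see \ref{ssConn}. Then $G(p,\cdot)$ is defined on the whole pencil $\PP^1$ of planes through $p$. Near a given plane $L$, parametrize this pencil as $T_\epsilon L$, where $T_\epsilon\in GL_3(\C)$ is holomorphic in $\epsilon$, fixes $p$, and $T_0=Id$. The maps $\Phi_{T_\epsilon}$ move our paths and fix their end points. Along the moving paths, the integrals of the closed form $\theta$ are constant, and those of $\al$ are holomorphic in $\epsilon$. Hence $G(p,\cdot)$ is harmonic on $\PP^1$, and so it is constant.

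Thus $G$ is a smooth function on $F$, and $\dd G-\eta$ vanishes on the complex line $T_pF_L$ for every $L\in B$ through $p$. Two such lines span $T_pF$, so $\eta=\dd G$.
\end{proof}

\subsection{Proof of Theorem \ref{thmIso}}
The map is well defined, since $N=0$ on $W$.

To prove injectivity, let $\al\in W$ be such that $\im\al|_F$ is exact, and let $L\in B$. Since $i_E\al=0$ and the components of $\al$ have degree less than $d$, the form $\al|_L$ is of type \eqref{eqHol}. It defines a holomorphic $1$-form on $X_L$ whose imaginary part has zero periods, so $\al|_L=0$ by \ref{ssRiemann} and \ref{ssSections}. Thus the value of $\al$ at $p$ on the vector $q$ is zero for all $(p,q)$ in the dense set $\widetilde B$, and $\al=0$.

To prove surjectivity, let $c\in H^1(F,\R)_{\ne1}$. If $C$ is not a union of concurrent lines, take the form $\al$ of Propositions \ref{propB} and \ref{propC}. Otherwise we may assume that $f=f(x,y)$. Then $F=F_L\times\C$ for the plane $L:z=0$, which is in $B$, and we take for $\al$ the pull-back of $\al_L$ to $\C^3$. In both cases $\al|_F$ is closed, $[\im\al|_F]=c$, and the homogeneous components $\al_k$ of $\al$ have degrees $0<k<d$ and are killed by $i_E$. These components lie in distinct eigenspaces of $h^*$, so each of them is closed on $F$. Hence $\al\in W$. \qed

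\end{document}
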